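\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}

\newcommand{\catd}{\mathcal{D}}
\newcommand{\catdb}{\catd_{\mathrm{b}}}
\newcommand{\catdf}{\catd^{\mathrm{f}}}
\newcommand{\catdfb}{\catd_{\mathrm{b}}^{\mathrm{f}}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
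\newcommand{\cosupp}{\operatorname{co-supp}}
\newcommand{\VE}{\operatorname{V}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\lo}[1][R]{\otimes^{\mathbf{L}}_{#1}}
\newcommand{\Rhom}[3][R]{\mathbf{R}\!\operatorname{Hom}_{#1}(#2,#3)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title{Adic Finiteness by Noetherian Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sather-Wagstaff and Wicklein proved that the derived tensor product with an
$\fa$-adically finite complex commutes with uniformly bounded below products,
once the comparison morphism is tensored with a complex supported in $\VE(\fa)$.
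We prove this by a single noetherian induction. The argument uses no Koszul
complex, quotes no result about supports, and applies to a larger class of
complexes. We also give an elementary proof of their theorem on the flat and
projective dimensions of adically finite complexes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In what follows, $R$ is a commutative noetherian ring, $\fa=(x_1,\ldots,x_n)$ is
a proper ideal, and $K$ is the Koszul complex on $x_1,\ldots,x_n$.
Complexes carry lower indices, and $\simeq$ denotes isomorphism in the derived
category $\catd(R)$. The remaining notation is collected in
Section~\ref{sec:back}.

\medskip

Sather-Wagstaff and Wicklein~\cite{SW:scc} introduced $\fa$-adically finite
complexes, which include finitely generated modules (for $\fa=0$) and artinian
modules over a local ring (for $\fa$ the maximal ideal); see
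Definition~\ref{defn:af}. In~\cite{SW:afcc} they carry familiar properties of
finitely generated modules over to these complexes. Our main purpose is to give
a simpler proof of their theorem on products, \cite[Theorem~1.1]{SW:afcc}.

\begin{thm}\label{thm:A}
Let $\{N_\lambda\}_{\lambda\in\Lambda}$ be a family of $R$-complexes, and let $s$
be an integer such that no $N_\lambda$ has homology in degrees below $s$.
For an $\fa$-adically finite complex $M$, write
$$\pi\colon M\lo\prod_\lambda N_\lambda\longrightarrow\prod_\lambda(M\lo N_\lambda)$$
for the natural morphism. Then $V\lo\pi$ is an isomorphism for every
$V\in\catd(R)$ with $\supp_R(V)\subseteq\VE(\fa)$.
\end{thm}

This is Corollary~\ref{cor:A} below. The only earlier proof that we know is the
one in~\cite{SW:afcc}, and it has two stages. The first shows that $K\lo\pi$ is
an isomorphism. The second passes from $K$ to $V$ by means of three results on
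small support: the support of $K$ is $\VE(\fa)$, the support of a derived tensor
product is the intersection of the supports, and a complex with empty support is
zero. These are quoted from~\cite{SW:scc}, which takes the last one from Benson,
Iyengar, and Krause~\cite{BIK:supp}.

We do not fix a test object such as $K$ in advance. The residue field
$\kappa(\p)$ detects whether $\p$ is in the support of $V$, while the module
$R/\p$ has the advantage that tensoring with it commutes with our products.
Now if $W\not\simeq 0$ and $\p$ is maximal among the ideals with
$(R/\p)\lo W\not\simeq 0$, then $\p$ is prime and these two test objects have the
same effect on $W$. For $W=V\lo\cone(\pi)$ this gives a contradiction at once.
The complete proof takes about a page and assumes only basic facts about free
resolutions. Since the ideal $\fa$ plays no part in the induction, we obtain
more: by Theorem~\ref{thm:main}, it is enough that $M$ be homologically bounded
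below and that $(R/\p)\lo M$ have finitely generated homology modules for each
$\p\in\supp_R(V)$.

The ingredients are not new. The finitely generated case, Lemma~\ref{lem:prod},
is classical and is also~\cite[Lemma~4.5]{SW:afcc}. The
factorization~\eqref{eq:factor} is used in~\cite{SW:afcc}, with $K$ in place of
$R/\p$. Lemma~\ref{lem:prime} is a form of Neeman's result that residue fields
detect non-zero complexes~\cite[Lemma~2.12]{neeman}, and its proof is the standard
maximal counterexample argument; see Hashimoto~\cite{hashimoto} and Hashimoto and
Tang~\cite{HT} for related acyclicity criteria. What we add is the observation
that this argument, applied to $V\lo\cone(\pi)$, ends at a prime where the
finitely generated case finishes the proof.

Section~\ref{sec:prod} also recovers the supplementary assertions
of~\cite[Theorem~4.7]{SW:afcc}, about co-support and $\mathbf{R}\!\Hom$.
Section~\ref{sec:dim} treats the other result announced in the introduction of
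that paper, \cite[Theorem~1.2]{SW:afcc}; it is part of Theorem~\ref{thm:dim} below.

\begin{thm}\label{thm:B}
Every $\fa$-adically finite complex $X$ satisfies $\pd_R(X)=\fd_R(X)$, and this
quantity is finite when $X$ has finite flat dimension locally.
\end{thm}

As in~\cite{SW:afcc}, we compare $X$ with $K\lo X$. There the comparison rests on
derived completion and on the depth and width theorems of Foxby and
Iyengar~\cite{FI}. Only one inequality is needed, however, and we read it off
from the presentation $R_x\cong R[t]/(1-xt)$.

\section{Background}\label{sec:back}

\subsection*{Derived Categories}
We write $\catd_+(R)$ and $\catdb(R)$ for the complexes whose homology is bounded
below and bounded, respectively. A superscript $\mathrm{f}$ means that each
homology module is finitely generated. The shift functor is $\shift$, and
$\sup(X)$ is the supremum of the $i$ with $\HH_i(X)\neq 0$. Products in $\catd(R)$
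are formed degree-wise. We use associativity, commutativity, and adjointness for
$\lo$ and $\mathbf{R}\!\Hom_R$ without comment.

\subsection*{Resolutions}
By a \emph{free resolution} of $X\in\catd_+(R)$ we mean a bounded below complex of
free modules with a quasiisomorphism to $X$. The two facts below are standard;
see~\cite[Sections~1 and~2]{AF}. The second is needed only in
Section~\ref{sec:dim}.

\begin{fact}\label{fact:res}
Every $X\in\catd_+(R)$ has a free resolution $F$, and any such $F$ computes
$X\lo Y$ as $F\otimes_RY$ for all complexes $Y$. When $X\in\catdf_+(R)$, one can
choose each $F_i$ of finite rank.
\end{fact}

For $X\in\catdb(R)$, the \emph{projective dimension} $\pd_R(X)$ is the infimum of
the integers $j$ such that $X$ is isomorphic in $\catd(R)$ to a bounded complex of
projective modules vanishing above degree $j$. Flat modules give the \emph{flat
dimension} $\fd_R(X)$ in the same way. Thus $\sup(X)\leq\fd_R(X)\leq\pd_R(X)$.

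\begin{fact}\label{fact:dim}
Let $X\in\catdb(R)$, and set $\Ext^i_R(X,N)=\Hom_{\catd(R)}(X,\shift^iN)$. Then
$$\pd_R(X)=\sup\{i\mid\Ext^i_R(X,N)\neq 0\text{ for some $R$-module $N$}\}.$$
Let $F$ be a free resolution of $X$, let $j\geq\sup(X)$, and set
$C_j=\coker(F_{j+1}\to F_j)$. Then $\pd_R(X)\leq j$ if and only if $C_j$ is
projective, and $\fd_R(X)\leq j$ if and only if $C_j$ is flat.
\end{fact}

\subsection*{Support and Co-support}
Set $\kappa(\p)=R_\p/\p R_\p$, and let $\VE(\fa)$ be the set of primes containing
$\fa$. Of the theories of Foxby~\cite{foxby} and of Benson, Iyengar, and
Krause~\cite{BIK:cosupp}, we need only the definitions.

\begin{defn}\label{defn:supp}
For $X\in\catd(R)$, set
\begin{align*}
\supp_R(X)&=\{\p\in\spec(R)\mid\kappa(\p)\lo X\not\simeq 0\},\\
\cosupp_R(X)&=\{\p\in\spec(R)\mid\Rhom{\kappa(\p)}{X}\not\simeq 0\}.
\end{align*}
\end{defn}

\subsection*{Adic Finiteness}
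We recall the notion from~\cite[Definition~2.6]{SW:afcc}.

\begin{defn}\label{defn:af}
A complex $X\in\catdb(R)$ is \emph{$\fa$-adically finite} if
$\supp_R(X)\subseteq\VE(\fa)$ and the following conditions hold:
\begin{enumerate}[\rm(i)]
\item\label{af1} $K\lo X\in\catdfb(R)$;
\item\label{af2} $(R/\fa)\lo X\in\catdf(R)$.
\end{enumerate}
\end{defn}

\begin{disc}\label{disc:af}
By~\cite[Theorem~1.3]{SW:scc}, these two conditions are equivalent to each other
and to $\Rhom{R/\fa}{X}\in\catdf(R)$. Our arguments do not use that theorem.
Theorem~\ref{thm:A} needs only~\eqref{af2}, and Theorem~\ref{thm:B} uses~\eqref{af1}.
Moreover, \eqref{af1} implies~\eqref{af2} directly: the complex
$(R/\fa)\otimes_RK$ has zero differential, so $(R/\fa)\lo X$ is a summand of
$(R/\fa)\lo(K\lo X)$.
\end{disc}

\section{Direct Products}\label{sec:prod}

Here we prove Theorem~\ref{thm:A}, which takes us through Corollary~\ref{cor:A},
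and then derive its companions for $\mathbf{R}\!\Hom$.

\begin{notn}\label{notn:prod}
Fix a family $\{N_\lambda\}_{\lambda\in\Lambda}$ with $\HH_i(N_\lambda)=0$ for all
$\lambda$ and all $i<s$. After truncating, we may assume that $(N_\lambda)_i=0$
for $i<s$. For $X\in\catd_+(R)$, let
$$\pi_X\colon X\lo\prod_\lambda N_\lambda\longrightarrow\prod_\lambda(X\lo N_\lambda)$$
be the natural morphism. On any free resolution of $X$ it is given by
$f\otimes(y_\lambda)\mapsto(f\otimes y_\lambda)$.
\end{notn}

\begin{lem}\label{lem:prod}
If $X\in\catdf_+(R)$, then $\pi_X$ is an isomorphism.
\end{lem}

\begin{proof}
Take a free resolution $F$ of $X$ with each $F_j$ of finite rank. In degree $i$,
the map $\pi_X$ is the direct sum of the bijections
$$F_j\otimes_R\prod_\lambda(N_\lambda)_{i-j}\longrightarrow
\prod_\lambda\bigl(F_j\otimes_R(N_\lambda)_{i-j}\bigr)$$
over the finitely many $j\leq i-s$ with $F_j\neq 0$.
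\end{proof}

\begin{lem}\label{lem:prime}
If $W\not\simeq 0$ in $\catd(R)$, then there is a prime $\p$ such that
$$(R/\p)\lo W\simeq\kappa(\p)\lo W\not\simeq 0.$$
\end{lem}

\begin{proof}
Let $\p$ be maximal among the ideals with $(R/\p)\lo W\not\simeq 0$; the zero
ideal is one of these, and $R$ is not. For $x\notin\p$, consider the exact sequence
\begin{equation}\label{eq:colon}
0\to R/(\p:x)\xra{\ x\ }R/\p\to R/(\p+xR)\to 0.
\end{equation}
By maximality, $-\lo W$ kills the last term, so it turns the first map into an
isomorphism. Hence $R/(\p:x)\lo W\not\simeq 0$, and maximality gives $(\p:x)=\p$.
Thus $\p$ is prime, and every $x\notin\p$ acts bijectively on the homology of
$(R/\p)\lo W$. This complex is therefore isomorphic to its localization at $\p$,
which is $\kappa(\p)\lo W$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M\in\catd_+(R)$ and $V\in\catd(R)$. If $(R/\p)\lo M\in\catdf(R)$ for each
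$\p\in\supp_R(V)$, then $V\lo\pi_M$ is an isomorphism.
\end{thm}

\begin{proof}
Let $A$ be the cone of $\pi_M$, and suppose that $V\lo A\not\simeq 0$.
Lemma~\ref{lem:prime} gives a prime $\p$ with
$$(R/\p)\lo V\lo A\simeq\kappa(\p)\lo V\lo A\not\simeq 0.$$
In particular, $(R/\p)\lo A\not\simeq 0$ and $\p\in\supp_R(V)$.
Set $S=R/\p$, and consider
\begin{equation}\label{eq:factor}
S\lo M\lo\prod_\lambda N_\lambda\xra{S\lo\pi_M}
S\lo\prod_\lambda(M\lo N_\lambda)\to\prod_\lambda(S\lo M\lo N_\lambda).
\end{equation}
The second map is $\pi_S$ for the family $\{M\lo N_\lambda\}$, which is again
uniformly bounded below. The composite is $\pi_{S\lo M}$, by the formula in
Notation~\ref{notn:prod}. Both $S$ and $S\lo M$ are in $\catdf_+(R)$, so these two
maps are isomorphisms by Lemma~\ref{lem:prod}. Hence so is $S\lo\pi_M$. This says
that $S\lo A\simeq 0$, a contradiction.
\end{proof}

Theorem~\ref{thm:A} is the following special case.

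\begin{cor}\label{cor:A}
If $M$ is $\fa$-adically finite and $\supp_R(V)\subseteq\VE(\fa)$, then
$V\lo\pi_M$ is an isomorphism.
\end{cor}

\begin{proof}
The complex $(R/\fa)\lo M$ is in $\catdf_+(R/\fa)$, so it has a resolution $G$ by
free $R/\fa$-modules of finite rank. For $\p\supseteq\fa$ we get
$(R/\p)\lo M\simeq(R/\p)\otimes_{R/\fa}G\in\catdf(R)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

The hypothesis of Theorem~\ref{thm:main} is strictly weaker than that of
Corollary~\ref{cor:A}.

\begin{ex}\label{ex:QZ}
Let $R=\bbz$ and $M=\bbq/\bbz$. Then
$(\bbz/\ell\bbz)\lo[\bbz]M\simeq\shift(\bbz/\ell\bbz)$ for each prime number
$\ell$. Hence $V\lo[\bbz]\pi_M$ is an isomorphism whenever the homology of $V$ is
torsion. But $M$ is not $\fa$-adically finite for any $\fa$: its support would
force $\fa=0$, and it is not finitely generated. The map $\pi_M$ itself is not an
isomorphism when the family consists of infinitely many copies of $\bbz$, since
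its source is then a torsion group and its target is not.
\end{ex}

For the statements involving $\mathbf{R}\!\Hom$ we use the dual of
Lemma~\ref{lem:prime}. The result is~\cite[Theorem~4.5]{BIK:cosupp} for $\catd(R)$;
we prove it by the same induction.

\begin{lem}\label{lem:coprime}
If $W\not\simeq 0$ in $\catd(R)$, then $\Rhom{\kappa(\p)}{W}\not\simeq 0$ for some
prime $\p$.
\end{lem}

\begin{proof}
Let $\p$ be maximal among the ideals with $Y:=\Rhom{R/\p}{W}\not\simeq 0$.
Applying $\Rhom{-}{W}$ to~\eqref{eq:colon}, we see as before that $\p$ is prime and
that every $x\notin\p$ acts bijectively on $\HH(Y)$. So in $\catd(R/\p)$ the
complex $Y$ is isomorphic to $Y_\p$, a complex of $\kappa(\p)$-vector spaces. A
cycle of $Y_\p$ that is not a boundary determines a morphism
$\shift^i\kappa(\p)\to Y$ in $\catd(R/\p)$ that is non-zero on homology. Thus
$\Rhom{\kappa(\p)}{W}\simeq\Rhom[R/\p]{\kappa(\p)}{Y}\not\simeq 0$.
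\end{proof}

We can now recover all of~\cite[Theorem~4.7]{SW:afcc}.

\begin{thm}\label{thm:full}
Let $M$ be $\fa$-adically finite, and let $A$ be the cone of $\pi_M$.
\begin{enumerate}[\rm(a)]
\item\label{full1}
No prime of $\VE(\fa)$ lies in $\supp_R(A)$ or in $\cosupp_R(A)$.
\item\label{full2}
If $\supp_R(V)$ and $\cosupp_R(U)$ are contained in $\VE(\fa)$, then each of
$V\lo\pi_M$, $\Rhom{V}{\pi_M}$, and $\Rhom{\pi_M}{U}$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{full1}
Let $\p\supseteq\fa$, and let $L$ be $\kappa(\p)$ or $K$. For a prime
$\q\not\supseteq\fa$, an element of $\fa\smallsetminus\q$ acts on
$\HH(\kappa(\q)\lo L)$ both bijectively and as zero. So
$\supp_R(L)\subseteq\VE(\fa)$, and Corollary~\ref{cor:A} gives
$\kappa(\p)\lo A\simeq 0\simeq K\lo A$. Since $\Hom_R(K,R)\cong\shift^{-n}K$, we
also have $\Rhom{K}{A}\simeq 0$, and hence $\Rhom{\kappa(\p)\lo K}{A}\simeq 0$. The
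complex $\kappa(\p)\otimes_RK$ has zero differential, so it has $\kappa(\p)$ as a
summand. Therefore $\Rhom{\kappa(\p)}{A}\simeq 0$.

\eqref{full2}
The first morphism is covered by Corollary~\ref{cor:A}. For each prime $\p$ we have
\begin{align*}
\Rhom{\kappa(\p)}{\Rhom{V}{A}}
&\simeq\Rhom{\kappa(\p)\lo V}{A}\simeq\Rhom{V}{\Rhom{\kappa(\p)}{A}},\\
\Rhom{\kappa(\p)}{\Rhom{A}{U}}
&\simeq\Rhom{\kappa(\p)\lo A}{U}\simeq\Rhom{A}{\Rhom{\kappa(\p)}{U}}.
\end{align*}
Both rows are zero: by part~\eqref{full1} if $\p\supseteq\fa$, and by the hypotheses
on $V$ and $U$ otherwise. Lemma~\ref{lem:coprime} now gives
$\Rhom{V}{A}\simeq 0\simeq\Rhom{A}{U}$.
\end{proof}

\section{Homological Dimensions}\label{sec:dim}

Theorem~\ref{thm:B} follows from two lemmas. The first is the classical case, due
for modules to Bass and Murthy~\cite[4.5]{BM}; we repeat the argument as it is
given for complexes in~\cite[Theorem~4.1]{AIL}.

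\begin{lem}\label{lem:finite}
If $Y\in\catdfb(R)$, then $\pd_R(Y)=\fd_R(Y)$. This quantity is finite if
$\fd_{R_\m}(Y_\m)<\infty$ for every maximal ideal $\m$.
\end{lem}

\begin{proof}
Apply Fact~\ref{fact:dim} to a resolution of $Y$ by free modules of finite rank.
Each $C_j$ is finitely generated, so it is flat if and only if it is projective.
This gives the equality. For $j\geq\sup(Y)$, the set
$U_j=\{\p\mid\fd_{R_\p}(Y_\p)\leq j\}$ is the free locus of $C_j$, so it is open.
These sets increase with $j$. Under the local hypothesis their union contains
every maximal ideal, so it is $\spec(R)$. By quasi-compactness, $U_j=\spec(R)$ for
some $j$, and then $C_j$ is projective.
\end{proof}

The second lemma is an instance of Nakayama's lemma for derived complete modules
and complexes; compare~\cite[Theorem~0.2]{PSY}. Its proof is the usual telescope
computation, as in~\cite[Section~2]{positselski}. We write $K(x)$ for the cone of
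$x\colon R\to R$.

\begin{lem}\label{lem:nak}
Let $Z\in\catdb(R)$ and $x\in R$. If $Z_x\simeq 0$, then
$$\pd_R(Z)+1\leq\pd_R(K(x)\lo Z).$$
\end{lem}

\begin{proof}
Let $N$ be a module with $\Ext^{i+1}_R(K(x)\lo Z,N)=0$. By Fact~\ref{fact:dim}, it
suffices to show that $E:=\Ext^i_R(Z,N)$ is zero. The triangle
$Z\xra{x}Z\to K(x)\lo Z\to$ shows that $xE=E$. Since $Z_x\simeq 0$, the exact
sequence of complexes
$$0\to Z[t]\xra{1-xt}Z[t]\to Z_x\to 0$$
shows that $1-xt$ is a quasiisomorphism. It therefore induces a bijection on
$\Ext^i_R(Z[t],N)\cong\prod_{j\geq 0}E$, namely $(e_j)\mapsto(e_j-xe_{j+1})$.
Given $e_0\in E$, use $xE=E$ to choose $e_1,e_2,\ldots$ with $e_j=xe_{j+1}$. This
sequence is in the kernel, so $e_0=0$.
\end{proof}

The next statement is~\cite[Theorem~6.1]{SW:afcc}, and it includes
Theorem~\ref{thm:B}.

\begin{thm}\label{thm:dim}
If $X$ is $\fa$-adically finite, then $\pd_R(X)=\fd_R(X)$, and the conditions below
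are equivalent:
\begin{enumerate}[\rm(i)]
\item\label{dim1} $\fd_{R_\m}(X_\m)<\infty$ for every maximal ideal $\m\supseteq\fa$;
\item\label{dim2} $\pd_{R_\m}(X_\m)<\infty$ for every maximal ideal $\m\supseteq\fa$;
\item\label{dim3} $\fd_R(X)<\infty$;
\item\label{dim4} $\pd_R(X)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x\in\fa$. For every prime $\p$ we have $\kappa(\p)\lo X_x\simeq 0$: if $x\in\p$,
then $\kappa(\p)_x=0$, and otherwise $\p\notin\supp_R(X)$. So $X_x\simeq 0$ by
Lemma~\ref{lem:prime}. This vanishing persists when $X$ is tensored with any
complex, so Lemma~\ref{lem:nak} applies to $x_1,\ldots,x_n$ in turn. This gives the
first inequality in
$$\pd_R(X)+n\leq\pd_R(K\lo X)=\fd_R(K\lo X)\leq\fd_R(X)+n\leq\pd_R(X)+n.$$
The equality is Lemma~\ref{lem:finite}, and the second inequality holds because
$K$ is a complex of free modules in degrees $0,\ldots,n$. Hence
$\pd_R(X)=\fd_R(X)$.

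The implications
\eqref{dim4}$\implies$\eqref{dim2}$\implies$\eqref{dim1} and
\eqref{dim4}$\implies$\eqref{dim3}$\implies$\eqref{dim1} hold because resolutions
localize and projective modules are flat. Assume~\eqref{dim1}. For a maximal ideal
$\m\not\supseteq\fa$ we have $X_\m\simeq 0$, by the first paragraph. So $(K\lo X)_\m$
has finite flat dimension for every maximal ideal $\m$. Lemma~\ref{lem:finite}
gives $\pd_R(K\lo X)<\infty$, and~\eqref{dim4} follows from the display.
\end{proof}

\end{document}
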